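\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\Hil}{\mathcal H}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\LF}{\mathbf L^{2,\F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
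\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Orthonormal bases for decomposition spaces]{Orthonormal bases for decomposition spaces\\ and warped coorbit spaces in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Decomposition spaces, among them the coorbit spaces of warped time-frequency systems, are usually discretized by redundant frames. Orthonormal bases have been available only for special frequency coverings. We show that redundancy is never needed. Every structured covering admits an orthonormal basis of band-limited Schwartz functions whose coefficients characterize all of the associated decomposition spaces at once, for $0<p,q\le\infty$ and all moderate weights. Each basis function is a sum of at most three wave packets of the shape prescribed by the covering, whatever the covering and the dimension. We also prove a basis theorem for localized frames in abstract coorbit theory. As a consequence, we classify the scales of decomposition spaces: two scales are unitarily equivalent exactly when the nerves of their coverings are quasi-isometric. In particular, every warped scale is unitarily equivalent to the scale of modulation spaces.
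\end{abstract}

\maketitle

\section{Introduction}

Most translation-invariant time-frequency representations begin with a covering of a frequency domain $\Ocal\subset\R^d$ by cells $Q_i=T_iQ_i'+b_i$, which are affine images of sets of unit size. Congruent cubes lead to Gabor systems, dyadic annuli to wavelets, and parabolic wedges to curvelets and shearlets. Sparsity in such a representation is measured by the \emph{decomposition spaces} of Feichtinger and Gr\"obner \cite{FG85}. Their norm is a weighted $\ell^q$ sum of the $\mathbf L^p$ norms of the frequency pieces of a function.

Holighaus and Voigtlaender \cite{HV22} generate a large family of coverings by pulling back the uniform one under a \emph{warping function} $\Phi:D\to\R^d$. They develop the coorbit theory of the resulting systems and prove that sufficiently dense sampling produces Banach frames. In \cite{HV24} they identify these coorbit spaces, for frequency-dependent weights, with decomposition spaces.

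The discretization in \cite{HV22} is redundant, and so are those available for general decomposition spaces \cite{BN07,Voi22}. They identify a function space with a subspace of a sequence space, whereas a basis would identify it with the whole sequence space. Wavelet bases do this for Besov spaces and Wilson bases do it for modulation spaces. Both constructions depend on symmetries of the covering, which are lost once the cells rotate, shear, or change their size irregularly. It is therefore natural to ask which coverings admit an orthonormal basis that describes their function spaces and whose elements are still localized.

Some concession on localization is unavoidable. Already for the uniform covering, no Riesz basis consists of functions that are uniformly and rapidly decaying around single points of phase space \cite{GM13}. Wilson bases escape this obstruction because their elements have several peaks. We show that several peaks suffice for every covering, and that three are always enough.

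\subsection{Contribution}

Our main result is Theorem~\ref{thm:main}. For every structured covering $\Q=(Q_i)_{i\in I}$ of an open set $\Ocal\subset\R^d$, it provides an orthonormal basis $(e_{i,\nu})_{i\in I,\nu\in\N}$ of $\F^{-1}\mathbf L^2(\Ocal)$ with three properties.
\begin{itemize}
\item The Fourier transform of $e_{i,\nu}$ is smooth and is supported in the cells at most two steps away from $Q_i$.
\item There are points $y_1,y_2,y_3\in\R^d$, depending on $(i,\nu)$, such that for every $N$
\[
 |e_{i,\nu}(x)|\le C_N\,|\det T_i|^{1/2}\sum_{r=1}^3\bigl(1+|T_i^T(x-y_r)|\bigr)^{-N}.
\]
\item For all $0<p,q\le\infty$ and all moderate weights $w$, the coefficient map is an isomorphism of the decomposition space $\D(\Q,\mathbf L^p,\ell^q_w)$ \emph{onto} a weighted space $\ell^q(I;\ell^p(\N))$.
\end{itemize}
The theorem applies in every dimension. It covers warped coorbit spaces, $\alpha$-modulation spaces, curvelet, shearlet and wave packet smoothness spaces, anisotropic Besov spaces, and wavelet coorbit spaces of general dilation groups.

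The existence of a basis does not depend on translation invariance. Theorem~\ref{thm:abstract} starts from an abstract Parseval frame whose Gram matrix lies in the kernel algebra $\B_m$ used in \cite{HV22}. Under a nondegeneracy condition, it yields an orthonormal basis with the same mixed-norm coorbit spaces.

The bases also lead to a classification. The \emph{nerve} of a covering is the graph that records which cells meet. Theorem~\ref{thm:class} shows that a scale of decomposition spaces is determined, up to unitary equivalence, precisely by the quasi-isometry class of the nerve. Hence warping reproduces, up to unitary equivalence, exactly the scales whose nerve is quasi-isometric to $\Z^d$. This settles one form of the question, discussed in the conclusion of \cite{HV22}, of which representations warping can imitate.

\subsection{Related work: Bases adapted to frequency coverings}

The classical examples are the Lemari\'e--Meyer wavelets \cite{LM86} and the Wilson bases of Daubechies, Jaffard and Journ\'e \cite{DJJ91}. The latter are unconditional bases of modulation spaces \cite{FGW92}. Their tensor products have $2^d$ peaks, and multivariate Wilson systems with fewer peaks are studied in \cite{BJLO17}.

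The closest predecessors of our theorem are the brushlet bases \cite{MC97}, which come from local cosine bases in the frequency domain. Borup and Nielsen \cite{BN06}, Nielsen \cite{Nie10} and Rasmussen \cite{Ras12} used them to obtain unconditional bases of $\alpha$-modulation spaces. These constructions use axis-parallel boxes and reflections across their faces. For parabolic coverings, Zhu and Daubechies \cite{ZD19} construct curvelet-like bases from filter banks and discuss the obstructions to their frequency localization. For general structured coverings, the results known to us provide frames \cite{BN07,Voi22}.

\subsection{Related work: Function space theory}

The algebraic step in our construction is the Eilenberg swindle, which in Banach space theory takes the form of Pe\l czy\'nski's decomposition method \cite{Pel60}. That method is a standard way to show that a single function space is isomorphic to a sequence space; see \cite{Tri73} for Besov spaces. We carry it out unitarily, so that one basis serves the whole scale. The further point is geometric. The swindle needs infinitely many copies of phase space, and Section~\ref{ssec:place} fits them into one copy while keeping the number of peaks bounded.

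F\"uhr and Koch \cite{FK22} showed that \emph{equality} of decomposition spaces is governed by coarse geometry: the identity map of the frequency domain must be a quasi-isometry for the metrics induced by the two coverings. Theorem~\ref{thm:class} is the counterpart of their result for \emph{isomorphism}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects what we need about coverings and their standard frames. Section~\ref{sec:abstract} contains the passage from a frame to a basis, and Section~\ref{sec:main} contains the main theorem. The classification follows in Section~\ref{sec:class}. Warped systems and other examples are treated in Section~\ref{sec:warped}.

\subsection{Notation and fundamental definitions}

We use $\widehat f(\xi)=\F f(\xi)=\int f(x)e^{-2\pi i\ip x\xi}dx$ and write $B_r(x)$ for open Euclidean balls. For an open set $\Ocal\subset\R^d$, put
\[
 \LF(\Ocal)=\F^{-1}\mathbf L^2(\Ocal),\qquad Z(\Ocal)=\F^{-1}C_c^\infty(\Ocal).
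\]
The space $Z(\Ocal)$ carries the topology of $C_c^\infty(\Ocal)$. Its anti-dual is denoted by $Z'(\Ocal)$, and the pairing extends the $\mathbf L^2$ inner product. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The constants never depend on indices or positions.

Let $I$ be countable. A \emph{fibred set} over $I$ is a countable disjoint union $\Lambda=\bigsqcup_{i\in I}\Lambda_i$. The product $\Lambda\times\N_0$ has the fibres $\Lambda_i\times\N_0$. For $u:I\to(0,\infty)$ and $0<p,q\le\infty$, the space $\ell^{p,q}_u(\Lambda)$ is defined by the quasi-norm
\[
 \|c\|_{\ell^{p,q}_u}=\bigl\|\bigl(u_i\,\|c|_{\Lambda_i}\|_{\ell^p}\bigr)_{i\in I}\bigr\|_{\ell^q}.
\]
The standard unit vectors are denoted by $\delta_\lambda$.

\section{Coverings, molecules and decomposition spaces}\label{sec:prelim}

\subsection{Structured coverings}

For a family $(Q_i)_{i\in I}$ of sets, the \emph{nerve} is the graph on $I$ in which $i$ and $j$ are adjacent when $Q_i\cap Q_j\ne\emptyset$. Let $\dist$ be its path metric. We write $i^*$ and $i^{2*}$ for the closed balls of radius $1$ and $2$ around $i$, and $Q_i^{*}$, $Q_i^{2*}$ for the unions of the corresponding sets. A weight $u$ on $I$ is \emph{moderate} if $u_j\asymp u_i$ for $j\in i^*$.

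\begin{definition}\label{def:cover}
A countable family $\Q=(Q_i)_{i\in I}$ of subsets $Q_i=T_iQ_i'+b_i$ of an open set $\Ocal$, with $T_i\in\mathrm{GL}(\R^d)$ and $b_i\in\R^d$, is a \emph{structured covering} of $\Ocal$ if the following hold.
\begin{enumerate}
\item $N_\Q:=\sup_i\#i^*<\infty$ and $C_\Q:=\sup_i\sup_{j\in i^*}\|T_i^{-1}T_j\|<\infty$.
\item The sets $Q_i'$ are open and uniformly bounded.
\item For some $\varepsilon>0$, the sets $T_i\{\zeta:B_\varepsilon(\zeta)\subset Q_i'\}+b_i$ are non-empty and cover $\Ocal$.
\end{enumerate}
\end{definition}

This includes the structured coverings of \cite{BN07} and the almost structured coverings of \cite{Voi23}. After multiplying all $T_i$ by one constant, we assume that $Q_i'\subset(-\frac14,\frac14)^d$. Put
\[
 |x|_i:=|T_i^Tx|.
\]
Then $|x|_j\le C_\Q|x|_i$ and $|\det T_j|\asymp|\det T_i|$ for $j\in i^*$. Every compact subset of $\Ocal$ meets only finitely many $Q_i$.

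Let $\gamma_i$ be the convolution of the indicator function of $\{\zeta:\dist(\zeta,\R^d\setminus Q_i')>\varepsilon/2\}$ with a fixed mollifier supported in $B_{\varepsilon/4}(0)$. The functions $\tilde\gamma_i=\gamma_i(T_i^{-1}(\cdot-b_i))$ satisfy $\sum_j\tilde\gamma_j^2\ge1$ on $\Ocal$. Thus $\varphi_i=\tilde\gamma_i\,(\sum_j\tilde\gamma_j^2)^{-1/2}$ satisfies
\begin{equation}\label{eq:partition}
 \varphi_i\in C_c^\infty(Q_i),\qquad \sum_i\varphi_i^2=1\text{ on }\Ocal,\qquad
 \sup_i\bigl\|\partial^\alpha[\varphi_i(T_i\cdot+b_i)]\bigr\|_\infty<\infty\quad(\alpha\in\N_0^d).
\end{equation}

\subsection{Decomposition spaces}

For $0<p,q\le\infty$ and a moderate weight $u$, let $\D^{p,q}_u(\Q)$ consist of all $f\in Z'(\Ocal)$ for which
\[
 \|f\|_{\D^{p,q}_u}:=\Bigl\|\Bigl(u_i\,|\det T_i|^{\frac1p-\frac12}\,\|\F^{-1}(\varphi_i\widehat f\,)\|_{\mathbf L^p}\Bigr)_{i\in I}\Bigr\|_{\ell^q}<\infty .
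\]
This is the usual decomposition space $\D(\Q,\mathbf L^p,\ell^q_w)$ with $w_i=u_i|\det T_i|^{1/p-1/2}$; see \cite{BN07,Voi23}. As $u$ runs through the moderate weights, so does $w$.

The standard frame is indexed by $\Lambda=I\times\Z^d$. For $\lambda=(i,k)$, set
\[
 y_\lambda:=T_i^{-T}k,\qquad \widehat{\psi_\lambda}(\xi):=|\det T_i|^{-1/2}\varphi_i(\xi)\,e^{-2\pi i\ip{y_\lambda}{\xi}},\qquad
 \mathcal Cf:=(\ip f{\psi_\lambda})_{\lambda\in\Lambda}.
\]
The next result is well known; see \cite{BN07}.

\begin{proposition}\label{prop:frame}
The family $(\psi_\lambda)$ is a Parseval frame for $\LF(\Ocal)$. For $g\in Z(\Ocal)$, the expansion $g=\sum_\lambda\ip g{\psi_\lambda}\psi_\lambda$ converges in $Z(\Ocal)$, and $\mathcal Cg$ is a rapidly decaying sequence supported in finitely many fibres. Moreover,
\[
 \|f\|_{\D^{p,q}_u}\asymp\|\mathcal Cf\|_{\ell^{p,q}_u}\qquad\text{for all }f\in Z'(\Ocal).
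\]
\end{proposition}

\begin{proof}
For the first two assertions, expand $\varphi_i\widehat g$ in a Fourier series on $T_i[-\frac12,\frac12]^d+b_i$ and use \eqref{eq:partition}.

For the last one, put $f_i=\F^{-1}(\varphi_i\widehat f\,)$, so that $\ip f{\psi_{i,k}}=|\det T_i|^{-1/2}f_i(y_{i,k})$. After a modulation, $F=f_i(T_i^{-T}\cdot)$ has spectrum in $[-\frac14,\frac14]^d$. Such a function satisfies $\|F\|_{\mathbf L^p}\asymp\|(F(k))_{k\in\Z^d}\|_{\ell^p}$ for $0<p\le\infty$. Here, $\gtrsim$ is the Plancherel--P\'olya inequality \cite[Sections 1.3--1.4]{Tri83}, and $\lesssim$ follows from the sampling formula $F=\sum_kF(k)\chi(\cdot-k)$ with a fixed Schwartz function $\chi$. Finally, $\|F\|_{\mathbf L^p}=|\det T_i|^{1/p}\|f_i\|_{\mathbf L^p}$.
\end{proof}

\subsection{Molecules and sparse matrices}

\begin{definition}\label{def:molecule}
A function $f\in Z(\Ocal)$ is a \emph{molecule at $(i,y)\in I\times\R^d$} if $\supp\widehat f\subset Q_i^{2*}$ and
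\[
 |f(x)|\le C_N\,|\det T_i|^{1/2}(1+|x-y|_i)^{-N}\qquad\text{for all }x\in\R^d,\ N\in\N .
\]
For a family of molecules, the constants $C_N$ are required to be the same for all members.
\end{definition}

By \eqref{eq:partition}, $\psi_\lambda$ is a molecule at $(i,y_\lambda)$ for $\lambda=(i,k)$.

\begin{lemma}\label{lem:molecule}
\begin{enumerate}
\item If $f$ and $f'$ are molecules at $(i,y)$ and $(j,y')$, then $\ip f{f'}=0$ unless $\dist(i,j)\le5$, and $|\ip f{f'}|\lesssim(1+|y-y'|_i)^{-N}$ for every $N$.
\item Let $f_\mu$ be molecules at $(j_\mu,z_\mu)$, where $j_\mu\in i^{2*}$, with spectra in a common compact subset of $Q_i^{2*}$. Suppose that $\sum_\mu|c_\mu|(1+|z_\mu-z|_i)^N\lesssim1$ for every $N$. Then $\sum_\mu c_\mu f_\mu$ converges in $Z(\Ocal)$ and is a molecule at $(i,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (1) follows from the support condition. At bounded distance in the nerve, the norms $|\cdot|_i$ and the determinants are comparable. Both estimates therefore follow from the inequality $1+|x+x'|_i\le(1+|x|_i)(1+|x'|_i)$. The series in (2) converges in every polynomially weighted supremum norm. Hence its Fourier transform converges with all derivatives, and the supports stay in a fixed compact set.
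\end{proof}

A matrix between two fibred sets over $I$ will be called \emph{sparse} if it has two properties. Its entries vanish whenever the two fibres are more than a fixed distance apart in the nerve. Moreover, for every $s\in(0,1]$, its rows and columns are bounded in $\ell^s$.

\begin{lemma}\label{lem:sparse}
Sums, products and adjoints of sparse matrices are sparse. A sparse matrix is bounded on $\ell^{p,q}_u$ for all $0<p,q\le\infty$ and all moderate $u$.
\end{lemma}

\begin{proof}
The first assertion follows from $|\sum a_n|^s\le\sum|a_n|^s$. The blocks between two fibres are uniformly bounded on $\ell^p$, by the same inequality if $p\le1$ and by Schur's test if $p\ge1$. Each fibre interacts with boundedly many others, and $u$ is comparable on these.
\end{proof}

We will also use the lattice estimate
\begin{equation}\label{eq:lattice}
 \sum_{k\in\Z^d}(1+|z-Ly_{j,k}|_j)^{-d-1}\lesssim1\qquad(z\in\R^d,\ j\in I,\ L\ge1).
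\end{equation}

\section{From Parseval frames to orthonormal bases}\label{sec:abstract}

In this section, $\Hil$ is an arbitrary Hilbert space and $I$ is an arbitrary countable set. Let $m:I\times I\to[1,\infty)$ be symmetric, with $m(i,i)=1$ and $m(i,k)\le m(i,j)m(j,k)$.

For a matrix $K$, let $\|K\|_{\mathrm S}$ be the supremum of the $\ell^1$ norms of its rows and columns. If $K$ acts between fibred sets and has the blocks $K^{(i,j)}$, put
\[
 \|K\|_{\B_m}:=\bigl\|\bigl(m(i,j)\,\|K^{(i,j)}\|_{\mathrm S}\bigr)_{i,j\in I}\bigr\|_{\mathrm S}.
\]
This is the discrete form of the kernel norm in \cite[Section 2.3]{HV22}. It is complete, submultiplicative and invariant under adjoints. Two applications of Schur's test show that matrices in $\B_m$ are bounded on $\ell^{p,q}_u$ whenever $1\le p,q\le\infty$ and $u_i\lesssim m(i,j)u_j$.

\begin{theorem}\label{thm:abstract}
Let $(\psi_\lambda)_{\lambda\in\Lambda}$ be a Parseval frame for $\Hil$, indexed by a fibred set over $I$, whose Gram matrix $\Gamma$ lies in $\B_m$. Suppose that for some $c>0$ every fibre contains infinitely many $\lambda$ with $\|\psi_\lambda\|\ge c$. Then $\Hil$ has an orthonormal basis $(e_\nu)_{\nu\in I\times\N}$ such that $W=(\ip{e_\nu}{\psi_\lambda})_{\lambda,\nu}$ lies in $\B_m$.

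Consequently, if $1\le p,q\le\infty$ and $u_i\lesssim m(i,j)u_j$, then
\[
 \|(\ip f{e_\nu})_\nu\|_{\ell^{p,q}_u}\asymp\|(\ip f{\psi_\lambda})_\lambda\|_{\ell^{p,q}_u}\qquad(f\in\Hil),
\]
and $W$ maps $\ell^{p,q}_u(I\times\N)$ isomorphically onto $\Gamma\ell^{p,q}_u(\Lambda)$.
\end{theorem}

The space $\Gamma\ell^{p,q}_u(\Lambda)$ is the image of the coorbit space of the frame under its coefficient map; cf.\ \cite{FoGr05}. Thus $(e_\nu)$ is an unconditional basis of each of these coorbit spaces with $p,q<\infty$. We give the proof after isolating its algebraic step, which is needed again in Section~\ref{sec:main}.

\subsection{An orthogonal form of the decomposition method}

\begin{lemma}\label{lem:swindle}
Let $(\psi_\lambda)_{\lambda\in\Lambda}$ be a Parseval frame for $\Hil$, and let $\Hil_0\subset\Hil$ be a closed subspace. Let $\psi^0_\lambda$ be the orthogonal projection of $\psi_\lambda$ onto $\Hil_0$, and put $P_{\mu\lambda}=\ip{\psi^0_\lambda}{\psi^0_\mu}$. Given an orthonormal system $(t_{\lambda,n})_{\lambda\in\Lambda,n\in\N_0}$ in $\Hil_0^\perp$, define
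\begin{equation}\label{eq:basis}
\begin{aligned}
 e_{\lambda,0}&:=\psi^0_\lambda+\sum_\mu(\id-P)_{\mu\lambda}\,t_{\mu,0},\\
 e_{\lambda,n}&:=\sum_\mu P_{\mu\lambda}\,t_{\mu,n-1}+\sum_\mu(\id-P)_{\mu\lambda}\,t_{\mu,n}\qquad(n\ge1).
\end{aligned}
\end{equation}
Then $(e_{\lambda,n})$ is an orthonormal basis of $\Hil_0\oplus\overline{\operatorname{span}}\,(t_{\lambda,n})$. With $K=(\ip{t_{\lambda,n}}{\psi_\mu})_{\mu,(\lambda,n)}$, we have
\begin{equation}\label{eq:cross}
 \bigl(\ip{e_{\lambda,n}}{\psi_\mu}\bigr)_{\mu,(\lambda,n)}=PE+K\bigl((\id-P)\otimes\id+P\otimes S\bigr).
\end{equation}
Here, $E$ restricts a sequence on $\Lambda\times\N_0$ to $n=0$, and $S$ is the backward shift on $\ell^2(\N_0)$.
\end{lemma}

\begin{proof}
The family $(\psi^0_\lambda)$ is a Parseval frame for $\Hil_0$. Hence $P$ is an orthogonal projection, and the synthesis operator $V_{-1}$ of this frame satisfies $V_{-1}^*V_{-1}=P$ and $V_{-1}P=V_{-1}$ and has range $\Hil_0$. For $n\ge0$, let $V_n$ be the isometry $\delta_\lambda\mapsto t_{\lambda,n}$. The ranges of the $V_n$, $n\ge-1$, are mutually orthogonal, and
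\[
 e_{\lambda,n}=U_n\delta_\lambda,\qquad\text{where}\quad U_n:=V_{n-1}P+V_n(\id-P).
\]
We compute $U_n^*U_n=P+(\id-P)=\id$ and $U_n^*U_{n+1}=(\id-P)P=0$. Clearly $U_n^*U_k=0$ for $|n-k|\ge2$. So the system is orthonormal.

Its closed span contains the range of $U_0P=V_{-1}$. For $n\ge0$, it also contains the range of $V_n=U_{n+1}P+U_n(\id-P)$. This proves completeness. Finally, \eqref{eq:cross} follows from \eqref{eq:basis} and $\ip{\psi^0_\lambda}{\psi_\mu}=P_{\mu\lambda}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:abstract}}

Enumerate $\Lambda\times\N_0$ by $\nu=1,2,\dots$, and let $i_\nu$ be the fibre of $\nu$. For a fixed $f\in\Hil$, the coefficients $\ip f{\psi_\lambda}$ tend to zero. We can therefore choose, inductively, distinct $\lambda_\nu\in\Lambda_{i_\nu}$ with $\|\psi_{\lambda_\nu}\|\ge c$ such that the vectors $g_\nu=\psi_{\lambda_\nu}/\|\psi_{\lambda_\nu}\|$ satisfy
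\[
 m(i_\nu,i_{\nu'})\,|\ip{g_\nu}{g_{\nu'}}|\le2^{-\nu-\nu'-1}\qquad(\nu\ne\nu').
\]
Their Gram matrix $G$ then has $\|G-\id\|_{\B_m}\le\frac12$, and the binomial series shows that $G^{-1/2}\in\B_m$. The vectors $t_\nu=\sum_{\nu'}(G^{-1/2})_{\nu'\nu}\,g_{\nu'}$ are orthonormal.

The matrix $K_0=(\ip{g_\nu}{\psi_\lambda})_{\lambda,\nu}$ consists of distinct columns of $\Gamma$, multiplied by numbers of size at most $1/c$. Hence $K=K_0G^{-1/2}$ lies in $\B_m$. Apply Lemma~\ref{lem:swindle} with $\Hil_0$ the orthogonal complement of the $t_\nu$. Then $P=\Gamma-KK^*\in\B_m$. Tensoring with $\id$ or $S$ does not increase the Schur norms of the blocks, so \eqref{eq:cross} gives $W\in\B_m$. Each fibre of $\Lambda\times\N_0$ is countably infinite and may be relabelled by $\N$.

For the last assertion, note that $W^*W=\id$ and $WW^*=\Gamma$, and that $W$ and $W^*$ convert the two coefficient sequences of $f\in\Hil$ into each other.\qed

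\begin{remark}
If $I$ is a single point, the assumptions only say that $\|\Gamma\|_{\mathrm S}<\infty$ and that $\|\psi_\lambda\|$ does not tend to zero. So every Parseval frame with these two properties has the same $\ell^p$-sparse vectors, for all $1\le p\le2$ simultaneously, as some orthonormal basis.
\end{remark}

\section{Orthonormal bases with three peaks}\label{sec:main}

We return to a structured covering $\Q$ and its standard frame $(\psi_\lambda)_{\lambda\in\Lambda}$, where $\Lambda=I\times\Z^d$. The basis of Theorem~\ref{thm:abstract} comes with no control of the shape of its elements. The following theorem provides this control, and it also covers exponents below one.

\begin{theorem}\label{thm:main}
Let $\Q=(Q_i)_{i\in I}$ be a structured covering of an open set $\Ocal\subset\R^d$. There is an orthonormal basis $(e_{i,\nu})_{i\in I,\nu\in\N}\subset Z(\Ocal)$ of $\LF(\Ocal)$ with the following properties.
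\begin{enumerate}
\item Each $e_{i,\nu}$ is a sum of at most three molecules, located at points of $\{i\}\times\R^d$, with constants independent of $(i,\nu)$. In particular, $\supp\widehat{e_{i,\nu}}\subset Q_i^{2*}$.
\item Let $0<p,q\le\infty$ and let $u$ be moderate. Then $f\in Z'(\Ocal)$ belongs to $\D^{p,q}_u(\Q)$ if and only if $(\ip f{e_{i,\nu}})\in\ell^{p,q}_u$, and the coefficient map is an isomorphism
\[
 \D^{p,q}_u(\Q)\longrightarrow\ell^{p,q}_u(I\times\N).
\]
\item For $f\in\D^{p,q}_u(\Q)$, the expansion $f=\sum_{i,\nu}\ip f{e_{i,\nu}}e_{i,\nu}$ converges unconditionally in the weak-$*$ topology of $Z'(\Ocal)$. If $p,q<\infty$, it converges unconditionally in $\D^{p,q}_u(\Q)$.
\end{enumerate}
\end{theorem}

We will apply Lemma~\ref{lem:swindle} to a carefully arranged orthonormal system. The proof is completed in Section~\ref{ssec:proof}.

\subsection{A thin orthonormal system}

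\begin{lemma}\label{lem:thin}
There are $L\ge1$ and an orthonormal system $(t_\lambda)_{\lambda\in\Lambda}$ such that, for $\lambda=(i,k)$, the function $t_\lambda$ is a molecule at $(i,Ly_\lambda)$ whose spectrum is a compact subset of $Q_i$ independent of $k$.
\end{lemma}

\begin{proof}
Choose $z_i$ with $B_\varepsilon(z_i)\subset Q_i'$, and choose $r>0$ with $N_\Q\,((C_\Q+1)r)^d<(\varepsilon/2)^d$. We select points $\zeta_i\in B_{\varepsilon/2}(z_i)$, one after the other, so that the subsets $T_iB_r(\zeta_i)+b_i$ of the $Q_i$ are pairwise disjoint. This is possible because only indices $j\in i^*$ restrict the choice of $\zeta_i$, and each of them excludes at most a ball of radius $(C_\Q+1)r$.

Take $L>\max\{1,\sqrt d/r\}$ and a real $\tau\in C_c^\infty(B_r(0))$ with $\sum_{n\in\Z^d}\tau(\cdot+n/L)^2=L^d$. Such a function is obtained by normalizing a bump function that is positive on $[-\frac1{2L},\frac1{2L}]^d$. Define
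\[
 \widehat{t_\lambda}(\xi):=|\det T_i|^{-1/2}\,\tau\bigl(T_i^{-1}(\xi-b_i)-\zeta_i\bigr)\,e^{-2\pi i\ip{Ly_\lambda}{\xi}}.
\]
These functions are molecules. For different $i$ their spectra are disjoint. For fixed $i$ they are orthonormal, since periodization gives $\int\tau(\zeta)^2e^{-2\pi iL\ip k\zeta}d\zeta=\delta_{k,0}$.
\end{proof}

From now on, $\Hil_0$ is the orthogonal complement of all $t_\lambda$ in $\LF(\Ocal)$. Then
\begin{equation}\label{eq:psi0}
 \psi^0_\lambda=\psi_\lambda-\sum_\mu\ip{\psi_\lambda}{t_\mu}\,t_\mu .
\end{equation}
By Lemma~\ref{lem:molecule} and \eqref{eq:lattice}, this is a molecule at $(i,y_\lambda)$, and its spectrum lies in a compact subset of $Q_i^*$ that depends only on $i$. Since $P_{\mu\lambda}=\ip{\psi^0_\lambda}{\psi_\mu}$, we obtain for $\lambda=(i,k)$ and $\mu=(j,l)$ that
\begin{equation}\label{eq:Pdecay}
 P_{\mu\lambda}=0\ \text{ unless }j\in i^{2*},\qquad |P_{\mu\lambda}|\lesssim(1+|y_\mu-y_\lambda|_i)^{-N}\ \text{ for every }N.
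\end{equation}
The same holds for $\id-P$. By \eqref{eq:lattice}, both $P$ and $(\ip{t_\mu}{\psi_\lambda})_{\lambda,\mu}$ are sparse.

\subsection{Placing the copies}\label{ssec:place}

To use Lemma~\ref{lem:swindle}, we need an injection $\Lambda\times\N_0\to\Lambda$ that preserves fibres. An arbitrary injection would scatter the terms of the sums in \eqref{eq:basis} over all of space. We instead cut each copy $\Lambda\times\{n\}$ into bounded shells and translate each shell to a free place. Most terms of a given sum then lie in one or two shells. The remaining terms are so small that their displacement does no harm.

Define the \emph{height} of $\lambda=(i,k)$ by
\[
 h(\lambda):=|y_\lambda|+H_i,\qquad H_i:=\bigl(2+\|T_i\|+\|T_i^{-1}\|\bigr)^2 .
\]
We have
\begin{equation}\label{eq:compare}
 H_i^{-1/2}|x|\le|x|_i\le H_i^{1/2}|x|,\qquad\text{and}\qquad H_j\le C_\Q^4H_i\quad(j\in i^{2*}).
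\end{equation}
Put $\beta:=2(C_\Q^4+1)$, $b:=\beta^3$ and $J_\lambda:=[h(\lambda)/\beta,\ \beta h(\lambda)]$. The interval $J_\lambda$ contains at most one power of $b$.

\begin{lemma}\label{lem:height}
Let $\lambda=(i,k)$ and $\mu=(j,l)$ with $j\in i^{2*}$. If $h(\mu)\notin J_\lambda$, then
\[
 \max\{h(\lambda),h(\mu)\}\le4\,|y_\mu-y_\lambda|_i^2 .
\]
\end{lemma}

\begin{proof}
Let $h^*$ denote the maximum. If $h(\mu)>\beta h(\lambda)$, then
\[
 |y_\mu-y_\lambda|\ge h(\mu)-H_j-h(\lambda)\ge h(\mu)-(C_\Q^4+1)\,h(\lambda)\ge h^*/2 .
\]
If $h(\lambda)>\beta h(\mu)$, the same bound follows by symmetry. Since $H_i\le h^*$, \eqref{eq:compare} gives $|y_\mu-y_\lambda|_i\ge(h^*)^{1/2}/2$.
\end{proof}

For $n\in\N_0$ and $\mu\in\Lambda$, define the \emph{shell number}
\[
 s_n(\mu):=\min\bigl\{s\in\{n,n+2,n+4,\dots\}:\ h(\mu)<b^s\bigr\}.
\]
Thus the $n$-th copy is cut at the heights $b^n,b^{n+2},\dots$, and consecutive copies are never cut at the same height.

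Let $R_s=(1+\sqrt d)\,b^s$. For $0\le n\le s$, choose $v_{n,s}\in\R^d$ so that the balls $B_{R_s}(v_{n,s})$ are pairwise disjoint. Lining them up along a ray, in order of increasing $s$, we achieve
\begin{equation}\label{eq:v}
 |v_{n,s}|\le2\sum_{s'\le s}(s'+1)R_{s'}\lesssim b^{2s}.
\end{equation}
For $\mu=(j,l)$, set
\[
 \sigma_n(\mu):=\bigl(j,\ l+\lfloor T_j^Tv_{n,s_n(\mu)}\rfloor\bigr),
\]
where the floor is taken in each coordinate. Then
\begin{equation}\label{eq:round}
 |y_{\sigma_n(\mu)}-y_\mu-v_{n,s_n(\mu)}|_j\le\sqrt d .
\end{equation}

\begin{lemma}\label{lem:injective}
The map $\Lambda\times\N_0\to\Lambda$, $(\mu,n)\mapsto\sigma_n(\mu)$, is injective.
\end{lemma}

\begin{proof}
Let $\mu=(j,l)$ and $s=s_n(\mu)$. Both $|y_\mu|$ and $H_j^{1/2}$ are smaller than $b^s$. By \eqref{eq:compare} and \eqref{eq:round}, the point $y_{\sigma_n(\mu)}$ lies in $B_{R_s}(v_{n,s})$. Hence $\sigma_n(\mu)$ determines $j$, $n$ and $s$, and then also $l$.
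\end{proof}

\begin{lemma}\label{lem:peaks}
Let $\lambda=(i,k)$ and $n\in\N_0$, and let $(c_\mu)$ be the $\lambda$-th column of $P$ or of $\id-P$. Then $\sum_\mu c_\mu t_{\sigma_n(\mu)}$ is a sum of two molecules located in $\{i\}\times\R^d$, with constants independent of $\lambda$ and $n$. If $J_\lambda$ contains none of the numbers $b^n,b^{n+2},\dots$, it is a single such molecule.
\end{lemma}

\begin{proof}
By \eqref{eq:Pdecay}, only $\mu=(j,l)$ with $j\in i^{2*}$ matter. Write $\rho_\mu=1+|y_\mu-y_\lambda|_i$. By \eqref{eq:Pdecay} and \eqref{eq:lattice},
\begin{equation}\label{eq:moments}
 \sum_\mu|c_\mu|\,\rho_\mu^N\lesssim1\qquad\text{for every }N.
\end{equation}
Put $s_0=s_n(\lambda)$ and
\[
 M:=\{\mu:\ h(\mu)\in J_\lambda,\ s_n(\mu)\ne s_0\}.
\]
If $J_\lambda$ contains none of $b^n,b^{n+2},\dots$, then $M$ is empty. Otherwise it contains exactly one of these numbers, and $s_n$ takes a single value $s_1$ on $M$. For $\mu\in M$, \eqref{eq:round} gives
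\[
 |y_{\sigma_n(\mu)}-(y_\lambda+v_{n,s_1})|_i\lesssim\rho_\mu .
\]
By \eqref{eq:moments} and Lemma~\ref{lem:molecule}(2), the sum over $M$ is a molecule at $(i,L(y_\lambda+v_{n,s_1}))$.

We claim that every $\mu\notin M$ satisfies
\begin{equation}\label{eq:claim}
 |y_{\sigma_n(\mu)}-(y_\lambda+v_{n,s_0})|_i\lesssim\rho_\mu^5 .
\end{equation}
If $s:=s_n(\mu)$ equals $s_0$, this follows from \eqref{eq:round}. Suppose that $s\ne s_0$. Then $h(\mu)\notin J_\lambda$, so $h^*:=\max\{h(\lambda),h(\mu)\}\le4\rho_\mu^2$ by Lemma~\ref{lem:height}. The number $s^*=\max\{s,s_0\}$ exceeds $n$, and the minimality in the definition of the shell number gives $b^{s^*-2}\le h^*$. By \eqref{eq:compare} and \eqref{eq:v},
\[
 |v_{n,s}-v_{n,s_0}|_i\lesssim H_i^{1/2}\,b^{2s^*}\lesssim(h^*)^{5/2}\lesssim\rho_\mu^5 .
\]
Together with \eqref{eq:round}, this proves \eqref{eq:claim}. By \eqref{eq:moments} and Lemma~\ref{lem:molecule}(2), the sum over $\mu\notin M$ is a molecule at $(i,L(y_\lambda+v_{n,s_0}))$.
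\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:proof}

By Lemma~\ref{lem:injective}, the functions $t_{\mu,n}:=t_{\sigma_n(\mu)}$ form an orthonormal system in $\Hil_0^\perp$. Define $e_{\lambda,n}$ by \eqref{eq:basis}, and add to these functions all $t_\mu$ for which $\mu$ lies in none of the sets $\sigma_n(\Lambda)$. By Lemma~\ref{lem:swindle}, the result is an orthonormal basis of $\LF(\Ocal)$.

Assign $e_{\lambda,n}$ to the fibre of $\lambda$, and each additional $t_\mu$ to the fibre of $\mu$. All fibres are countably infinite, so the basis can be labelled by $I\times\N$. We abbreviate it to $(e_\nu)$.

\smallskip
\noindent\textbf{Step 1 (Three peaks).}
Each additional $t_\mu$ is a single molecule. By Lemma~\ref{lem:peaks}, $e_{\lambda,0}$ is the sum of $\psi^0_\lambda$ and at most two further molecules.

For $n\ge1$, the function $e_{\lambda,n}$ consists of two sums, belonging to the copies $n-1$ and $n$. The interval $J_\lambda$ contains at most one power of $b$, and its exponent cannot have the parity of both $n-1$ and $n$. Hence one of the two sums is a single molecule, and the other is a sum of at most two. This proves (1).

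\smallskip
\noindent\textbf{Step 2 (The change of coordinates is sparse).}
Let $W=(\ip{e_\nu}{\psi_\lambda})_{\lambda,\nu}$. The matrix $K$ in \eqref{eq:cross} consists of distinct columns of the sparse matrix $(\ip{t_\mu}{\psi_\lambda})_{\lambda,\mu}$, each assigned to its original fibre. The same is true of the part of $W$ that belongs to the additional $t_\mu$. The matrices $P$, $E$, $(\id-P)\otimes\id$ and $P\otimes S$ are sparse as well. By \eqref{eq:cross} and Lemma~\ref{lem:sparse}, $W$ and $W^*$ are sparse, and hence bounded on every $\ell^{p,q}_u$.

\smallskip
\noindent\textbf{Step 3 (Analysis and synthesis).}
Since $e_\nu\in Z(\Ocal)$, Proposition~\ref{prop:frame} gives $(\ip f{e_\nu})_\nu=W^*\mathcal Cf$ for all $f\in Z'(\Ocal)$. So the coefficient map is bounded from $\D^{p,q}_u(\Q)$ to $\ell^{p,q}_u$.

Conversely, let $c\in\ell^{p,q}_u$. Then $c$ is bounded on each fibre. For $g\in Z(\Ocal)$, the sequence $(\ip g{e_\nu})_\nu=W^*\mathcal Cg$ is summable and supported in finitely many fibres. If the spectrum of $g$ stays in a fixed compact set, these fibres are fixed and the $\ell^1$ norm is controlled by a seminorm of $g$. Therefore
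\[
 \mathcal Rc:=\sum_\nu c_\nu e_\nu
\]
converges unconditionally in the weak-$*$ topology and defines an element of $Z'(\Ocal)$. We have $\ip{\mathcal Rc}{e_\nu}=c_\nu$ and $\mathcal C\mathcal Rc=Wc$. By Proposition~\ref{prop:frame}, $\|\mathcal Rc\|_{\D^{p,q}_u}\lesssim\|c\|_{\ell^{p,q}_u}$.

\smallskip
\noindent\textbf{Step 4 (Completeness in the reservoir).}
Suppose that $f\in Z'(\Ocal)$ annihilates all $e_\nu$. Put $x_{-1}(\mu)=\ip f{\psi^0_\mu}$, and $x_n(\mu)=\ip f{t_{\sigma_n(\mu)}}$ for $n\ge0$.

For fixed $n$ and a fixed fibre, \eqref{eq:v} and \eqref{eq:round} show that $|y_{\sigma_n(\mu)}|$ grows at most quadratically in $|y_\mu|$. A compactly supported distribution has finite order, so each $x_n$ grows at most polynomially on each fibre. By \eqref{eq:Pdecay}, $P$ acts on such sequences and still satisfies $P^2=P$.

The series in \eqref{eq:basis} converge in $Z(\Ocal)$, as does $\psi^0_\lambda=\sum_\mu P_{\mu\lambda}\psi^0_\mu$. It follows that
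\[
 x_{-1}=Px_{-1}\qquad\text{and}\qquad Px_{n-1}+(\id-P)x_n=0\quad(n\ge0).
\]
Applying $P$ and $\id-P$ gives $Px_{n-1}=0=(\id-P)x_n$ for all $n\ge0$. Hence $x_n=0$ for all $n\ge-1$. So $f$ annihilates every $t_\mu$ and every $\psi^0_\lambda$. By \eqref{eq:psi0} it annihilates every $\psi_\lambda$, and thus $f=0$.

Now let $f\in Z'(\Ocal)$ have coefficient sequence $c\in\ell^{p,q}_u$. Then $f-\mathcal Rc$ annihilates all $e_\nu$, so $f=\mathcal Rc\in\D^{p,q}_u(\Q)$. Together with Step~3, this proves (2) and the first part of (3). The second part holds because the unit vectors are an unconditional basis of $\ell^{p,q}_u$ for $p,q<\infty$.\qed

\begin{remark}
The number three cannot be replaced by one. By the theorem of Gr\"ochenig and Malinnikova \cite{GM13}, no Riesz basis of $\mathbf L^2(\R^d)$ has uniformly bounded centred moments of order $2s>2d$ in both time and frequency. For the uniform covering, a basis of single molecules would have bounded moments of every order.
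\end{remark}

\section{Classification of the scales}\label{sec:class}

Let $\Q$ and $\Q'$ be structured coverings of $\Ocal\subset\R^d$ and $\Ocal'\subset\R^{d'}$, with connected nerves $I$ and $I'$. The dimensions may differ. A Lipschitz map $F':I'\to I$ is a \emph{quasi-isometry} if there is a Lipschitz map $F:I\to I'$ such that $F'\circ F$ and $F\circ F'$ are at bounded distance from the identity maps.

For $u\ge1$, the space $\D^{1,1}_u(\Q)$ is contained in $\LF(\Ocal)$. Let $\mathfrak S(\Q)$ be the family of all these subspaces, with $u\ge1$ moderate.

\begin{theorem}\label{thm:class}
\begin{enumerate}
\item Let $F':I'\to I$ be a quasi-isometry. Then there is a unitary operator $U:\LF(\Ocal)\to\LF(\Ocal')$ that induces isomorphisms
\[
 \D^{p,q}_u(\Q)\longrightarrow\D^{p,q}_{u\circ F'}(\Q')
\]
for all $0<p,q\le\infty$ and all moderate $u$. In particular, $U$ maps the family $\mathfrak S(\Q)$ onto $\mathfrak S(\Q')$.
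\item Conversely, suppose that some bounded invertible operator $U:\LF(\Ocal)\to\LF(\Ocal')$ maps the family $\mathfrak S(\Q)$ onto $\mathfrak S(\Q')$. Then $I$ and $I'$ are quasi-isometric.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, we may replace the function spaces by the sequence spaces over $I\times\N$ and $I'\times\N$.

\smallskip
\noindent\textbf{Ad (1).}
Let $R\subset I\times I'$ consist of the pairs $(i,F(i))$ and $(F'(i'),i')$. Both graphs have bounded degree, so $F$ and $F'$ have fibres of bounded size. Thus each vertex of $I$ or $I'$ occurs in at least one and at most boundedly many pairs of $R$. Moreover, $u_i\asymp u_{F'(i')}$ for $(i,i')\in R$.

Choose bijections $I\times\N\to R\times\N$ and $I'\times\N\to R\times\N$ that preserve the $I$-coordinate and the $I'$-coordinate, respectively. Each of them splits every fibre into boundedly many infinite parts. This changes the quasi-norms of the spaces $\ell^{p,q}_u$ only by bounded factors. The resulting bijection $I\times\N\to I'\times\N$ defines $U$. Every moderate weight $u'$ on $I'$ is equivalent to $(u'\circ F)\circ F'$, which gives the last assertion.

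\smallskip
\noindent\textbf{Ad (2).}
The largest member of each family is $\ell^1$, so $U$ maps $\ell^1$ onto $\ell^1$. By the closed graph theorem, there is $C\ge1$ that bounds the norms of $U$ and $U^{-1}$ on $\ell^1$ and on $\ell^2$.

Fix $\nu\in I\times\N$. We have $\sum_{\nu'}(U^{-1})_{\nu\nu'}U_{\nu'\nu}=1$. The terms with $|(U^{-1})_{\nu\nu'}|<1/(2C)$ contribute at most $\frac12$, and there are at most $4C^4$ other terms. So for some $\nu'$,
\begin{equation}\label{eq:large}
 |U_{\nu'\nu}|\ge c\quad\text{and}\quad|(U^{-1})_{\nu\nu'}|\ge c,\qquad\text{where }c:=1/(8C^5).
\end{equation}
In the same way, each $\nu'$ has such a partner $\nu$. Let $R\subset I\times I'$ consist of the pairs of fibres that contain indices satisfying \eqref{eq:large}. Then $R$ projects onto both $I$ and $I'$.

If $U$ maps $\ell^1_u$ onto $\ell^1_{u'}$, it is an isomorphism between them, again by the closed graph theorem. Testing $U$ and $U^{-1}$ on unit vectors and using \eqref{eq:large}, we obtain
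\begin{equation}\label{eq:weights}
 u_i\asymp u'_{i'}\qquad\text{for }(i,i')\in R.
\end{equation}

We claim that $\dist(i',j')$ is bounded over all $(i,i'),(j,j')\in R$ with $\dist(i,j)\le1$. Otherwise, there are such pairs with $D_n:=\dist(i_n',j_n')\to\infty$. Let $|x|$ denote the distance of $x\in I'$ from a fixed vertex. We may assume that $|i_n'|\le|j_n'|$, so that $|j_n'|\ge D_n/2$. Passing to a subsequence, we may also assume that $|j_{n+1}'|\ge2|j_n'|$ and $D_{n+1}\ge2D_n$. Define
\[
 g(x):=\sup_n\max\{0,\ D_n/8-\dist(x,j_n')\}.
\]
The $n$-th term vanishes for $|x|\le\frac34|j_n'|$, so $g$ is finite and $1$-Lipschitz. We have $g(j_n')\ge D_n/8$. At $i_n'$, the terms of index at least $n$ vanish, so $g(i_n')\le D_n/16$. Thus $u'=e^g\ge1$ is moderate, and $u'_{j_n'}/u'_{i_n'}\to\infty$. The corresponding weight $u$ is moderate too, so $u_{j_n}\asymp u_{i_n}$. This contradicts \eqref{eq:weights} and proves the claim.

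The claim also holds with the roles of $I$ and $I'$ exchanged. Choose maps $F$ and $F'$ whose graphs lie in $R$. Applied to adjacent vertices, the claim shows that both are Lipschitz. Applied to equal vertices, it shows that they are inverse to each other up to bounded distance.
\end{proof}

\section{Warped time-frequency systems and further examples}\label{sec:warped}

Let $\Phi:D\to\R^d$ be a $(d+1)$-admissible warping function in the sense of \cite{HV22}, and put $A=\mathrm D\Phi^{-1}$. In particular, $\Phi$ is a diffeomorphism, and
\begin{equation}\label{eq:admissible}
 \|A^{-1}(\tau)A(\tau+\upsilon)\|\le v_0(\upsilon)\qquad(\tau,\upsilon\in\R^d)
\end{equation}
for a radially increasing weight $v_0\ge1$. Let $c$ be the value of $v_0$ on the unit sphere, and put $\delta=1/(3c^2\sqrt d)$.

\begin{lemma}\label{lem:warped}
The ellipsoids $Q_k=\Phi^{-1}(\delta k)+A(\delta k)B_{1/c}(0)$, $k\in\Z^d$, form a structured covering $\Q_\Phi$ of $D$. They satisfy
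\[
 \Phi^{-1}\bigl(B_{1/c^2}(\delta k)\bigr)\subset Q_k\subset\Phi^{-1}\bigl(B_1(\delta k)\bigr),
\]
and the path metric of the nerve is equivalent to the Euclidean metric on $\Z^d$.
\end{lemma}

\begin{proof}
The map $\Psi_\tau(\upsilon)=A^{-1}(\tau)\bigl(\Phi^{-1}(\tau+\upsilon)-\Phi^{-1}(\tau)\bigr)$ is a diffeomorphism onto its image and fixes $0$. By \eqref{eq:admissible}, its Jacobian and the inverse of its Jacobian have norm at most $c$ on the closed unit ball. Hence, for $0<s\le1$,
\[
 B_{s/c}(0)\subset\Psi_\tau(B_s(0))\subset B_{cs}(0).
\]
For the first inclusion, note that a segment starting at $0$ and shorter than $s/c$ lifts to a path shorter than $s$.

This gives the stated inclusions. It also shows that the ellipsoids of half the size contain the sets $\Phi^{-1}(B_{1/(2c^2)}(\delta k))$, which cover $D$. If $Q_k$ meets $Q_l$, then $\delta|k-l|<2$. Together with \eqref{eq:admissible}, this yields condition (1) of Definition~\ref{def:cover} for $T_k=A(\delta k)$. Finally, $Q_k$ meets $Q_l$ whenever $|k-l|=1$.
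\end{proof}

Let $\kappa$ be a continuous weight on $D$ such that $\kappa\circ\Phi^{-1}$ is moderate with respect to a submultiplicative weight, and let $1\le p,q\le\infty$. The main theorem of \cite{HV24} identifies the warped coorbit space $\Co(\Phi,\mathbf L^{p,q}_\kappa)$ with the decomposition space of the covering by preimages of balls, with the weight $\kappa(\Phi^{-1}(\delta k))\det A(\delta k)^{1/q-1/2}$. By Lemma~\ref{lem:warped}, that covering is equivalent to $\Q_\Phi$, and equivalent coverings define the same spaces \cite{FG85,Voi23}. Thus, up to the canonical identification of the reservoirs,
\[
 \Co(\Phi,\mathbf L^{p,q}_\kappa)=\D^{p,q}_u(\Q_\Phi),\qquad u_k=\kappa(\Phi^{-1}(\delta k))\,\det A(\delta k)^{\frac1q-\frac1p}.
\]
For a uniform covering of $\R^d$ indexed by $\Z^d$, the space $\D^{p,q}_u$ is the modulation space $M^{p,q}_u$ with frequency weight $u$. Theorems~\ref{thm:main} and~\ref{thm:class} now give the following.

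\begin{corollary}\label{cor:warped}
Let $\Phi$ be a $(d+1)$-admissible warping function.
\begin{enumerate}
\item There is one orthonormal basis of $\LF(D)$, consisting of sums of at most three molecules, whose coefficient map sends each space $\Co(\Phi,\mathbf L^{p,q}_\kappa)$ isomorphically onto $\ell^{p,q}_u(\Z^d\times\N)$.
\item There is one unitary operator $\LF(D)\to\mathbf L^2(\R^d)$ that induces isomorphisms $\Co(\Phi,\mathbf L^{p,q}_\kappa)\to M^{p,q}_u(\R^d)$ for all $p$, $q$ and $\kappa$ as above.
\item The scale of a structured covering with connected nerve is equivalent to the warped scale, in either sense of Theorem~\ref{thm:class}, if and only if its nerve is quasi-isometric to $\Z^d$.
\end{enumerate}
\end{corollary}

\begin{example}
The following families are decomposition spaces of structured coverings:
\begin{itemize}
\item $\alpha$-modulation spaces and curvelet-type spaces \cite{BN07};
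\item shearlet smoothness spaces \cite{LMN13} and wave packet smoothness spaces \cite{BV20};
\item the anisotropic Besov spaces of any expansive matrix \cite{CF20};
\item the wavelet coorbit spaces of admissible dilation groups considered in \cite{FV15}.
\end{itemize}
Each of these families therefore has a common orthonormal basis with the properties in Theorem~\ref{thm:main}.
\end{example}

\begin{example}
The nerve of the inhomogeneous dyadic covering is quasi-isometric to $\N$, and the nerve of the parabolic covering of the plane grows exponentially. Neither is quasi-isometric to any $\Z^n$. So no bounded invertible operator carries the full scale of either covering onto a warped scale.

The nerve of the homogeneous covering associated with any expansive matrix is quasi-isometric to $\Z$. All homogeneous anisotropic Besov scales, in all dimensions, are therefore unitarily equivalent to one another and to the scale of modulation spaces on the line. Here a scale includes all moderate weights.
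\end{example}

\section{Conclusion}

Every structured covering has an orthonormal basis that describes all of its decomposition spaces and whose elements have at most three peaks. Up to unitary equivalence, the resulting scale remembers only the large-scale geometry of the nerve. The shapes and orientations of the cells, and even the dimension, are lost.

The construction has two limitations. First, the basis is not generated by lattice translates, and the peaks of one element may lie far apart, as they do for brushlets. Second, the weights depend only on frequency. This covers all decomposition spaces, and all weights admitted in \cite{HV22} when $\mathrm D\Phi$ is unbounded, but not the time-dependent weights admitted there when $\mathrm D\Phi$ is bounded. We also do not know whether two peaks, both lying over the same frequency cell, suffice for every covering.

\end{document}
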